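# Near-Optimal Modal μ-Calculus Formulae for Fairness and Other Completeness Criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liveness properties are usually checked only on paths that a completeness criterion accepts as realistic. Spronck, Luttik and Willemse gave template formulae in the modal μ-calculus for this purpose, and asked whether their exponential formulae for strong fairness and strong hyperfairness can be improved. We give a single template of linear length that covers all their criteria without assuming feasibility, and we show that four modalities suffice for strong hyperfairness. We then give a template for every criterion that depends only on which observations recur along a path. Its size is governed by a parameter $\gamma$, defined through a finite game. When the observations are $n$ actions, the least number of modalities in any correct formula lies between $\gamma$ and $n(n+1)\gamma+1$. As an application, strong fairness with up to $n/2$ exceptions requires exponentially large formulae.

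## 1 Introduction

A model often violates a liveness property only on paths that no real system would follow. Completeness criteria, such as progress, justness and fairness [6], are used to discard those paths. In the modal μ-calculus, the criterion and the property have to be woven into one formula, and the size of that formula affects the cost of model checking.

Spronck, Luttik and Willemse [12] provide templates for this task. Their main theorem gives a formula of linear length for every path predicate that is *feasible* and *finitely realisable*. This covers justness, weak fairness and weak hyperfairness. Strong fairness and strong hyperfairness fall outside the theorem. For these they give formulae that are exponential in the number of actions, and they leave open whether this can be avoided.

We first strengthen their theorem. One linear template handles all five criteria, as well as fairness over sets of actions (Theorem 6). It does not need feasibility, a finite state space, or two of the four conditions of finite realisability. For strong hyperfairness, even the conjunction over actions disappears: a formula with four modalities and no alternation is enough (Theorem 8). For the other four criteria, linearly many modalities are necessary (Theorem 11).

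This raises the question of which criteria have small formulae at all. Our main result answers it for criteria that depend only on what recurs along a path. We associate a *width* with each such criterion and give a template whose number of modalities is proportional to the width (Theorem 10). We then prove that, when the observations are actions, every formula has at least as many modalities as the width (Theorem 12). The lower bound is unconditional, and it allows arbitrary alternation and sharing of subformulae.

Several ingredients come from earlier work. The fixpoint pattern in Theorem 6 is that of Emerson and Lei [3] for fair CTL; see also Kesten, Pnueli and Raviv [9]. Our linear formula for strong fairness adapts it to blocking actions and finite paths, and we do not claim the pattern as new. The approach of [3, 4] handles a general criterion as a disjunction of strong-fairness-like conditions, and Example 14 shows that our template can use exponentially fewer modalities. The formula in Theorem 8 has the shape of fair reachability [11] and full fairness [6]; our contribution is that it captures strong hyperfairness exactly. The closest lower bound that we know is Wilke's [13], who showed that formulae for the existence of a path visiting each of $n$ propositions are exponentially long. The idea of neutralising box modalities by attaching extra branches to a model goes back to that line of work. Proposition 15 relies on the tree coding of Jurdziński and Lazić [8].

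Section 2 fixes notation and Section 3 gives an example. Section 4 defines two classes of criteria, and Section 5 presents their templates. Section 6 contains the lower bounds, which we apply in Section 7. We discuss the limits of the results in Section 8 and conclude in Section 9. The longer proofs are in the appendices.

## 2 Preliminaries

### 2.1 Labelled Transition Systems

A labelled transition system (LTS) has a set of states and transitions $s\xrightarrow{a}s'$, labelled from a finite alphabet $\mathit{Act}$. Our templates are correct on arbitrary LTSs. Our lower bounds apply even to formulae that are only correct on finite ones.

Paths may be finite or infinite. The last state of a finite path counts as one of its suffixes. A *$\beta$-path* uses only actions from $\beta\subseteq\mathit{Act}$, and $\overline\beta$ is the complement of $\beta$. We fix a set $\mathcal B$ of *blocking* actions. A state is *locked* if it enables only blocking actions. A path is *progressing* if it is infinite or ends in a locked state.

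Properties are specified as in [12], by a regular expression $\rho$ over sets of actions and two sets $\alpha_f,\alpha_e\subseteq\mathit{Act}$. A path is *violating* if it has a prefix matching $\rho$ whose remainder either is an $\overline{\alpha_f}$-path or has a prefix matching $\overline{\alpha_f}^{\,\star}\cdot\alpha_e$. Given a completeness criterion, a formula is *correct* if it holds in exactly those states that admit no complete violating path.

### 2.2 Modal μ-Calculus

We allow sets of actions and regular expressions inside modalities. A set counts as one symbol, and a regular expression contributes one modality for each occurrence of a set in it.

To allow for sharing, we also use *formula graphs*, called parity formulas in [10]. A formula graph is a finite directed graph with a root. Each vertex has a natural number as its *priority*, and is a conjunction, a disjunction, or a modality $\langle\alpha\rangle$ or $[\alpha]$. A modality has one successor, its *argument*. The empty conjunction is $\mathit{tt}$ and the empty disjunction is $\mathit{ff}$.

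The *evaluation game* is played on pairs $(s,u)$ of a state and a vertex. Verifier moves at disjunctions and diamonds, and Refuter moves at conjunctions and boxes. At a Boolean vertex, the player picks a successor of $u$. At a modality, the player picks a transition from $s$ labelled in $\alpha$, and play continues at its target and the argument of $u$. A player who cannot move loses. Verifier wins an infinite play if the highest priority seen infinitely often is even. Vertex $u$ *holds* in $s$ if Verifier can win from $(s,u)$, and the graph holds if its root does.

Every closed formula is equivalent to a graph with no more modalities, and every graph is equivalent to a formula [2, 10]. Negation is expressed by the dual graph, which swaps $\land$ with $\lor$ and diamonds with boxes, and adds one to all priorities.

### 2.3 Games

We use three standard results.

- **(G1)** Parity games are determined, and each player has a single positional strategy that wins from all of that player's winning positions [2, 14].
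- **(G2)** Suppose the arena is finite and the winner depends only on the set of colours seen infinitely often. Then, from each position, one player has a finite-memory winning strategy [1, 7].
- **(G3)** Suppose in addition that the colour sets winning for one player are closed under union. Then the opponent has a single positional strategy that wins from all of the opponent's winning positions [14].

## 3 Motivation

**Example 1.** A server has two states, idle and busy. When idle, it can accept any of the requests $\mathit{req}_1,\dots,\mathit{req}_n$ and become busy. The action $\mathit{done}$ makes it idle again. No action is blocking. We want $\mathit{req}_1$ to occur eventually.

The path $(\mathit{req}_2\cdot\mathit{done})^\omega$ is weakly fair, because $\mathit{req}_1$ is disabled whenever the server is busy. Strong fairness excludes this path, but the formula of [12] then has a disjunct for every non-empty set of actions.

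Now suppose that up to $t$ clients may fail. We should then assume strong fairness for all but $t$ actions, without knowing which. Under that assumption it is still true that one of $\mathit{req}_1,\dots,\mathit{req}_{t+1}$ occurs.

Both assumptions suggest an enumeration of sets of actions. We shall see that the enumeration is unnecessary for the first, and essentially unavoidable for the second.

## 4 Completeness Criteria

### 4.1 Streett Criteria

**Definition 2.** A *Streett criterion* consists of a finite set $I$ and, for each $i\in I$, closed formulae $\phi_{on}(i)$ and $\phi_{of}(i)$ and a set of actions $\alpha_{el}(i)$. We say that $i$ is *discharged* on a path if the path contains a state satisfying $\phi_{of}(i)$ or an action in $\alpha_{el}(i)$. A path is *complete* if it is progressing and, for every $i\in I$: if all its suffixes contain a state satisfying $\phi_{on}(i)$, then $i$ is discharged on all its suffixes.

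Finite realisability [12] uses the same data, with $I=\overline{\mathcal B}$, and imposes four conditions. We need only two of them.

- The *invariant property*: a path satisfies the predicate if, and only if, whenever one of its states satisfies $\phi_{on}(i)$, $i$ is discharged on the suffix starting there.
- The *persistent property*: if a finite path starts in a state satisfying $\phi_{on}(i)$ and does not discharge $i$, then its last state satisfies $\phi_{on}(i)$.

**Proposition 3.** *If a predicate has the invariant and persistent properties, then the progressing paths satisfying it are the complete paths of the Streett criterion with the same data.*

*Proof.* Suppose a path satisfies the predicate and every suffix contains a $\phi_{on}(i)$-state. By the invariant property, every suffix discharges $i$. Conversely, suppose the path violates the predicate. Then some suffix starts in a $\phi_{on}(i)$-state and never discharges $i$. By persistence all its states satisfy $\phi_{on}(i)$, so the path is not complete. ∎

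The table lists the criteria of [12], with $a$ ranging over $\overline{\mathcal B}$. The first three rows are covered by Proposition 3, and the last two restate the definitions. Justness refers to a *concurrency relation* $\smile$. This is an irreflexive relation such that an enabled action $a$ stays enabled along any path whose actions $b$ all satisfy $a\smile b$.

| Criterion | $\phi_{on}(a)$ | $\phi_{of}(a)$ | $\alpha_{el}(a)$ |
|---|---|---|---|
| Justness (JA) | $\langle a\rangle\mathit{tt}$ | $\mathit{ff}$ | $\{b\mid a\not\smile b\}$ |
| Weak fairness (WFA) | $\langle a\rangle\mathit{tt}$ | $[a]\mathit{ff}$ | $\{a\}$ |
| Weak hyperfairness (WHFA) | $\langle\overline{\mathcal B}^{\star}\cdot a\rangle\mathit{tt}$ | $[\overline{\mathcal B}^{\star}\cdot a]\mathit{ff}$ | $\{a\}$ |
| Strong fairness (SFA) | $\langle a\rangle\mathit{tt}$ | $\mathit{ff}$ | $\{a\}$ |
| Strong hyperfairness (SHFA) | $\langle\overline{\mathcal B}^{\star}\cdot a\rangle\mathit{tt}$ | $\mathit{ff}$ | $\{a\}$ |

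Fairness for a set of actions $T$ is obtained by writing $T\setminus\mathcal B$ for $a$ in the two formulae, and taking $\alpha_{el}=T$. Different members of $I$ may use different rows.

### 4.2 Limit Criteria

**Definition 4.** An *observation* $o$ is a pair of a closed formula $\psi_o$ and a set of actions $\alpha_o$. A transition $s\xrightarrow{a}s'$ *exhibits* $o$ if $s$ satisfies $\psi_o$ and $a\in\alpha_o$.

A *limit criterion* consists of a finite set $O$ of observations, a family $\mathcal F\subseteq2^O$, and a closed formula $\phi_{end}$. An infinite path $\pi$ is complete if $\mathrm{Inf}(\pi)\in\mathcal F$, where $\mathrm{Inf}(\pi)$ is the set of observations exhibited infinitely often on $\pi$. A finite path is complete if its last state satisfies $\phi_{end}$.

Every Streett criterion is a limit criterion. Take the observations $(\phi_{on}(i),\mathit{Act})$, $(\phi_{of}(i),\mathit{Act})$ and $(\mathit{tt},\alpha_{el}(i))$, and let $\phi_{end}=[\overline{\mathcal B}]\mathit{ff}\land\bigwedge_i(\phi_{on}(i)\Rightarrow\phi_{of}(i))$. The resulting family is closed under union. The second assumption in Example 1 is also a limit criterion, but its family is not closed under union.

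## 5 Template Formulae

Adding or removing a finite prefix does not affect completeness under a limit criterion. The definition of a violating path therefore gives the following directly.

**Lemma 5.** *Suppose that, for every $\beta\subseteq\mathit{Act}$, the formula $\chi_\beta$ holds in exactly those states that admit a complete $\beta$-path. Then the following formula is correct:*

$$\neg\langle\rho\rangle\big(\chi_{\overline{\alpha_f}}\ \lor\ \langle\overline{\alpha_f}^{\,\star}\cdot\alpha_e\rangle\chi_{\mathit{Act}}\big).\tag{1}$$

The subformula $\chi_{\mathit{Act}}$ replaces the feasibility assumption of [12]. Instead of assuming that a complete continuation exists, it tests for one. It remains to construct $\chi_\beta$. The theorems in this section are proven in Appendix A.

### 5.1 Streett Criteria

For a Streett criterion, we take

$$\begin{aligned}\chi_\beta=\langle\beta^\star\rangle\nu X.\Big(&([\overline{\mathcal B}]\mathit{ff}\lor\langle\beta\rangle X)\ \land\\&\bigwedge_{i\in I}\big(\phi_{on}(i)\Rightarrow\mu Y.(X\land(\phi_{of}(i)\lor\langle\alpha_{el}(i)\cap\beta\rangle X\lor\langle\beta\rangle Y))\big)\Big).\end{aligned}\tag{2}$$

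The variable $X$ describes a region in which the path can stay. Any obligation raised in this region must be dischargeable without leaving it. The conjunct $X$ under the least fixpoint ensures that obligations raised along the way can be discharged too. This makes it unnecessary to guess which actions recur.

**Theorem 6.** *For every Streett criterion, Formula 1 with Formula 2 is correct on all LTSs.*

The length of this formula is linear in the combined length of $\rho$ and the criterion. Its alternation depth is at most two, apart from alternation within the formulae that define the criterion.

### 5.2 Strong Fairness and Strong Hyperfairness

**Corollary 7.** *The following formula is correct for SFA:*

$$\neg\langle\rho\cdot\overline{\alpha_f}^{\,\star}\rangle\Big(\langle\alpha_e\rangle\mathit{tt}\lor\nu X.\bigwedge_{a\in\overline{\mathcal B}}\big(\langle a\rangle\mathit{tt}\Rightarrow\mu Y.(X\land(\langle a\setminus\alpha_f\rangle X\lor\langle\overline{\alpha_f}\rangle Y))\big)\Big).\tag{3}$$

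Under strong hyperfairness, a path can avoid $\alpha_f$ only if the non-blocking actions in $\alpha_f$ eventually become unreachable. Once they are unreachable, all other actions can be treated fairly at no risk.

**Theorem 8.** *The following formula is correct for SHFA:*

$$\neg\langle\rho\cdot\overline{\alpha_f}^{\,\star}\rangle\big(\langle\alpha_e\rangle\mathit{tt}\lor[\overline{\mathcal B}^{\star}\cdot(\alpha_f\setminus\mathcal B)]\mathit{ff}\big).\tag{4}$$

Besides those in $\rho$, this formula has four modalities, whatever the number of actions.

### 5.3 Limit Criteria

A small formula cannot remember which set $S\in\mathcal F$ the path is meant to realise. It can only carry a short *index* from state to state and guess $S$ afresh each time. The danger is that successive guesses combine into a set outside $\mathcal F$. The following definition says when this danger can be contained.

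**Definition 9.** A *scheme* for $\mathcal F$ assigns to each $S\in\mathcal F$ a finite non-empty set $H_S$ of indices and a finite directed graph $\Gamma_S$ on $H_S$, with edges labelled by priorities. Every index in $H_S$ must have an outgoing edge, and the highest priority on every cycle of $\Gamma_S$ must be even. We write $V=\bigcup_S H_S$.

The *scheme game* is played in rounds. At index $v$, Selector picks a set $S$ with $v\in H_S$. Pathfinder then picks an edge $(v,p,v')$ of $\Gamma_S$, and the next round starts at $v'$. Pathfinder wins if the highest priority picked infinitely often is odd, or if the union of the sets picked infinitely often is in $\mathcal F$.

The scheme is *sound* if Pathfinder can win from every index. The *width* $\gamma(\mathcal F)$ is the least value of $|V|$ over all sound schemes.

Let $\kappa(\mathcal F)$ be the least number of union-closed families whose union is $\mathcal F$. Then $\gamma(\mathcal F)\le\kappa(\mathcal F)\le|\mathcal F|$. For the first inequality, use these families as indices, let $H_S$ consist of those containing $S$, and let $\Gamma_S$ have only self-loops of priority 0. In particular, Streett criteria have width one.

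Fix a sound scheme and a set $\beta$. We use the abbreviations

$$\mathit{ok}(S,a)=\bigwedge_{o\in O\setminus S,\ a\in\alpha_o}\neg\psi_o,\qquad \mathit{step}_S(u)=\bigvee_{a\in\beta}(\mathit{ok}(S,a)\land\langle a\rangle u),$$

$$\mathit{step}_{S,o}(u)=\bigvee_{a\in\beta\cap\alpha_o}(\psi_o\land\mathit{ok}(S,a)\land\langle a\rangle u).$$

Thus $\mathit{step}_S$ takes a transition that exhibits only observations in $S$, and $\mathit{step}_{S,o}$ also requires it to exhibit $o$.

The template is the following graph. The subscript on an equality sign is the priority of the vertex on its left. Unnamed vertices in these four equations have priority 0, except inside the closed formulae $\psi_o$ and their negations.

$$\begin{aligned}X_v&=_2\bigvee_{S:\,v\in H_S}\big(K_{v,S}\land\mathit{step}_S(X_v)\big)\\Y_{v,o}&=_1\bigvee_{S:\,v\in H_S}\big(K_{v,S}\land(\mathit{step}_{S,o}(X_v)\lor\mathit{step}_S(Y_{v,o}))\big)\\K_{v,S}&=_2\bigwedge_{o\in S}Y_{v,o}\ \land\bigwedge_{(v,p,v')\in\Gamma_S}Z_{v',p}\\Z_{v,p}&=_{p+2}X_v\end{aligned}\tag{5}$$

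We put $\chi_\beta=\langle\beta^\star\rangle(\phi_{end}\lor\bigvee_{v\in V}X_v)$. The vertex $K_{v,S}$ lets Refuter test a guess $S$, either by demanding one of its observations or by moving in the scheme game.

**Theorem 10.** *For every limit criterion and every sound scheme for its family, $\chi_\beta$ holds in exactly those states that admit a complete $\beta$-path. Hence Formula 1 with Formula 5 is correct on all LTSs. Apart from those in the criterion's own formulae, $\chi_\beta$ has at most $|\mathit{Act}|\,(|O|+1)\,|V|+1$ modalities.*

## 6 Lower Bounds

The results in this section are proven in Appendices B and C.

### 6.1 Justness and Fairness

For four of the five criteria in the table, Theorem 6 is optimal in the worst case up to a constant factor.

**Theorem 11.** *Let $\mathit{Act}=\{a_1,\dots,a_k,b,f_1,f_2\}$, $\mathcal B=\{b\}$, $\rho=\varepsilon$, $\alpha_f=\{f_1,f_2\}$ and $\alpha_e=\emptyset$. Every formula graph that is correct for WFA, WHFA or SFA has at least $k$ modalities. The same holds for JA when all distinct actions are concurrent.*

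Together with Theorem 8, this separates the two forms of hyperfairness: the strong form is the cheaper one to express.

### 6.2 Limit Criteria

A template for $\mathcal F$ that works for all choices of observations must work when the observations are the actions themselves. So let $O=\{(\mathit{tt},\{a\})\mid a\in\mathit{Act}\}$, which we identify with $\mathit{Act}$. An *$\mathcal F$-path* is an infinite path $\pi$ with $\mathrm{Inf}(\pi)\in\mathcal F$.

We say that a graph *defines* $\mathcal F$ if, in every finite deadlock-free LTS, it holds in exactly those states that admit an $\mathcal F$-path. For $\rho=\varepsilon$, $\alpha_f=\alpha_e=\mathcal B=\emptyset$ and $\phi_{end}=[\mathit{Act}]\mathit{ff}$, the dual of any correct formula is such a graph.

**Theorem 12.** *Let $|\mathit{Act}|=n$, and let $\mathcal F$ be a family of non-empty sets of actions that omits at least one non-empty set. The least number $m(\mathcal F)$ of modalities in a graph defining $\mathcal F$ satisfies*

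$$\gamma(\mathcal F)\ \le\ m(\mathcal F)\ \le\ n(n+1)\,\gamma(\mathcal F)+1.$$

*More precisely, every graph with $m$ modalities that defines $\mathcal F$ yields a sound scheme with at most $m$ indices, using only priorities that occur in the graph.*

Hence a sequence of such criteria has formulae with polynomially many modalities if, and only if, its width is polynomially bounded. For a large class of families, the width is simply a covering number.

**Proposition 13.** *If $\emptyset\notin\mathcal F$ and the non-empty sets outside $\mathcal F$ are closed under union, then $\gamma(\mathcal F)=\kappa(\mathcal F)$.*

In general the width can be far smaller, so a disjunction of Streett conditions is not always a good choice.

**Example 14.** Let $q$ be prime, $n=4q$ and $k=3q-1$. Let $\mathcal F$ contain all non-empty sets whose size is not $k$.

Frankl and Wilson [5] proved that a family of $(2q-1)$-subsets of an $n$-set, no two of which meet in exactly $q-1$ elements, has at most $\binom n{q-1}$ members. Two sets meeting in this way have a union of size $k$. Therefore $\kappa(\mathcal F)\ge\binom n{2q-1}/\binom n{q-1}=2^{\Omega(n)}$.

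However, $\gamma(\mathcal F)\le n+1$. Take $H_S=\{\top\}$ if $|S|>k$, and $H_S=\mathit{Act}\setminus S$ if $|S|<k$. Let $\Gamma_S$ be complete, including loops, with all priorities 0. From $\top$, all sets picked have more than $k$ elements, so Pathfinder wins.

From any other index, he keeps a latest appearance record [7]. This is a list of all actions, in which the members of each selected set are moved to the front. He always picks the $k$th action in the list, which lies outside the selected set. Suppose the union $T$ of the recurring sets has size $k$. Eventually all selected sets lie in $T$, and $T$ fills the first $k$ places. The $k$th action is then absent from the next set, so it keeps its place and is never selected again. This contradicts its membership of $T$.

When all priorities in a scheme are 0, Formula 5 has alternation depth at most two. This can always be arranged at quasi-polynomial cost.

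**Proposition 15.** *Suppose $\mathcal F$ has a sound scheme with $m\ge1$ indices and priorities at most $2d$, where $d\ge1$. Then it has a sound scheme in which all priorities are 0, with at most $2m^2\binom{\lceil\log_2m\rceil+d}{d}$ indices.*

This bound is polynomial in $m$ if $d=O(\log m)$, and it is $m^{O(\log m)}$ if $d$ is polynomial in $m$.

## 7 Application Example

We return to the second assumption in Example 1. Call a path *$t$-resiliently strongly fair* if it is progressing and the SFA requirement fails for at most $t$ actions. This criterion is implied by SFA, so it is feasible as well. A correct formula is obtained by conjoining one instance of Theorem 6 for every choice of $t$ exempted actions. No formula does much better.

**Corollary 16.** *Let $\mathit{Act}=\{a_1,\dots,a_n,c,f\}$, $\mathcal B=\emptyset$ and $1\le t<n$. Consider the property that $f$ eventually occurs, given by $\rho=\varepsilon$, $\alpha_f=\{f\}$ and $\alpha_e=\emptyset$. Every formula graph that is correct for $t$-resilient strong fairness has at least $\frac1n\binom nt$ modalities.*

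For $t=\lfloor n/2\rfloor$, this is $\Omega(2^n/n^{3/2})$.

Weak fairness behaves differently. The WFA requirement for $a$ holds on an infinite path exactly when $([a]\mathit{ff},\mathit{Act})$ or $(\mathit{tt},\{a\})$ recurs. Requiring this for all but $t$ actions gives an upward-closed family, which has width one. By Theorem 10, $O(n^2)$ modalities suffice for every $t$.

## 8 Discussion

Theorem 12 counts modalities, and the Boolean part of Formula 5 may be exponentially large. For arbitrary families this is unavoidable. There are at least $2^{\binom n{\lfloor n/2\rfloor}}-1$ upward-closed families of width one, so most have no short description of any kind. For Streett criteria, Formula 2 is linear in its full length.

The bounds in Theorem 12 differ by a factor quadratic in $n$. A factor $n$ is necessary. For $n\ge2$, the family $\{\mathit{Act}\}$ has width one, while the argument for Theorem 11, applied to one state with $n$ self-loops, shows that it needs $n$ modalities. We do not know whether the remaining factor can be removed.

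Theorem 12 concerns independent observations. When observations constrain one another, a particular criterion may have a smaller formula than the template, as Theorem 8 shows.

Finally, Theorem 6 cannot be expected to extend to predicates with only the invariant property. Such a predicate can demand that each of $n$ propositions holds at least once, which is the setting of Wilke's exponential lower bound [13].

## 9 Conclusion

We have answered the question of [12] by giving a linear formula for strong fairness and a constant-size formula for strong hyperfairness, both derived from a template that extends their main theorem. We have also given a template for all limit criteria, and shown that for independent observations its number of modalities is optimal up to a quadratic factor in the size of the alphabet.

The main remaining question is whether alternation depth two can always be reached at polynomial cost. Proposition 15 gives only a quasi-polynomial bound in general.

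## A Correctness of Formulae

### A.1 Proof of Theorem 6

Call a set of states $R$ *stable* if every $s\in R$ meets two conditions.

- **(R1)** The state $s$ is locked or has a $\beta$-transition into $R$.
- **(R2)** If $s$ satisfies $\phi_{on}(i)$, then $s$ admits a finite $\beta$-path within $R$ on which $i$ is discharged.

With $X$ interpreted as $R$, the least fixpoint in Formula 2 describes exactly the states admitting a path as in (R2). By the Knaster–Tarski theorem, the greatest fixpoint is therefore the union of all stable sets. By Lemma 5, it suffices to show that a state admits a complete $\beta$-path if, and only if, it admits a finite $\beta$-path into a stable set.

Let $\pi$ be a complete $\beta$-path. Call $i$ *recurring* if every suffix of $\pi$ contains a $\phi_{on}(i)$-state. As $I$ is finite, some suffix $\pi'$ contains $\phi_{on}(i)$-states only for recurring $i$. The set of states of $\pi'$ satisfies (R1) because $\pi$ is progressing. It satisfies (R2) because every recurring $i$ is discharged on every suffix.

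Conversely, let $R$ be stable and $s\in R$. In the rest of this proof, all paths are $\beta$-paths within $R$.

Suppose that some path from $s$ ends in a state with no $\beta$-transition into $R$. That state is locked, by (R1). By (R2), it satisfies $\phi_{of}(i)$ whenever it satisfies $\phi_{on}(i)$. The path is therefore complete.

Otherwise, we construct an infinite path from $s$ in rounds. Each round considers every $i\in I$ in turn. If a $\phi_{on}(i)$-state is reachable from the current end of the path, we go there and then discharge $i$ using (R2). Each round finishes with one additional transition. If $\phi_{on}(i)$ holds infinitely often on the resulting path, then a $\phi_{on}(i)$-state was reachable at every stage. Hence $i$ is discharged in every round, and the path is complete. ∎

### A.2 Proofs of Corollary 7 and Theorem 8

For SFA, the set of all states is stable when $\beta=\mathit{Act}$, so $\chi_{\mathit{Act}}$ is equivalent to $\mathit{tt}$. Moreover, (R2) implies (R1): a state that is not locked enables some $a\in\overline{\mathcal B}$, and discharging $a$ takes at least one transition. The first conjunct of Formula 2 can thus be omitted, which gives Formula 3.

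For SHFA, let $\theta_\beta=[\overline{\mathcal B}^{\star}\cdot(\overline{\mathcal B}\setminus\beta)]\mathit{ff}$. We show that $\chi_\beta$ is equivalent to $\langle\beta^\star\rangle\theta_\beta$.

A complete $\beta$-path never discharges an action $a\in\overline{\mathcal B}\setminus\beta$. So for each such $a$, it has a suffix without $\phi_{on}(a)$-states. There are finitely many such actions, so the path reaches a state satisfying $\theta_\beta$.

Conversely, let $R$ be the set of states satisfying $\theta_\beta$. Every non-blocking transition from $R$ is labelled in $\beta$ and leads into $R$. This gives (R1). It also gives (R2), since a path witnessing $\langle\overline{\mathcal B}^{\star}\cdot a\rangle\mathit{tt}$ for $a\in\overline{\mathcal B}$ consists of non-blocking transitions. Hence $R$ is stable.

Now $\theta_{\mathit{Act}}$ is equivalent to $\mathit{tt}$, and $\overline{\mathcal B}\setminus\overline{\alpha_f}=\alpha_f\setminus\mathcal B$. Substitution in Formula 1 gives Formula 4. ∎

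### A.3 Proof of Theorem 10

The modalities to be counted are the shared vertices $\langle a\rangle X_v$ and $\langle a\rangle Y_{v,o}$, and the one in $\langle\beta^\star\rangle$. Finite complete paths are handled by $\phi_{end}$. Two lemmas deal with infinite paths, after which Lemma 5 applies.

**Lemma 17.** *If $\pi$ is an infinite $\beta$-path with $\mathrm{Inf}(\pi)\in\mathcal F$, then some $X_v$ holds in some state of $\pi$.*

*Proof.* Let $S=\mathrm{Inf}(\pi)$. Take a suffix $\pi'$ whose transitions exhibit only observations in $S$, and take $v\in H_S$. Starting from $X_v$ at the first state of $\pi'$, Verifier always picks $S$ and takes the transitions of $\pi'$ in order. Within $Y_{v',o}$, she picks $\mathit{step}_{S,o}$ exactly when the next transition exhibits $o$. All indices visited lie in $H_S$, and all the closed side conditions she chooses are true.

Consider an infinite play that does not enter a side condition. If it visits $Z$-vertices infinitely often, these visits follow an infinite walk in $\Gamma_S$. The highest recurring priority $p$ on that walk is even, and the highest recurring priority of the play is $p+2$.

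Otherwise, the priorities are eventually at most 2. Verifier then wins unless the play eventually avoids all $X$- and $K$-vertices, which means that it remains in the loop of a single $Y_{v',o}$. That is impossible, because $o\in S$ is exhibited infinitely often on $\pi'$. ∎

**Lemma 18.** *If $X_{v_0}$ holds in $s_0$, then $s_0$ admits an infinite $\beta$-path $\pi$ with $\mathrm{Inf}(\pi)\in\mathcal F$.*

*Proof.* Fix a winning strategy $\tau$ for Verifier from $(s_0,X_{v_0})$, and a winning strategy $\sigma$ for Pathfinder from $v_0$.

Positions $(s,X_v)$ and $(s,Y_{v,o})$ are called *main positions*. The set that $\tau$ picks there is the current *guess*. A passage from $K_{v,S}$ to $Z_{v',p}$ is a *switch*, which we record as $(v,S,p,v')$. The index changes only at switches, so the switches of a play form a play of the scheme game.

Call a finite play from $(s_0,X_{v_0})$ *joint* if it follows $\tau$, its switches follow $\sigma$, and it ends in a main position. Since $\tau$ is winning, the side conditions it chooses are true. So every transition in a joint play is labelled in $\beta$ and exhibits only observations from the latest guess.

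Given a joint play ending with guess $S$, Refuter can extend it to a longer joint play in each of three ways.

- **(a)** He can move to $K_{v,S}$ and make the switch that $\sigma$ prescribes in response to $S$.
- **(b)** He can make Verifier take a transition, by choosing the other conjunct.
- **(c)** For any $o\in S$, he can force a transition exhibiting $o$ without switching. He moves through $K_{v,S}$ to $Y_{v,o}$, and keeps making Verifier take transitions. She cannot remain in this loop forever, since its highest priority is 1. She can leave it only by exhibiting $o$.

For a joint play $h$, let $E(h)$ be the set of switches that occur after $h$ in some joint extension of $h$. This set is finite, and it is non-empty by (a). Choose $h$ so that $E(h)$ is minimal under inclusion. Then $E(h')=E(h)$ for every joint extension $h'$ of $h$. Let $T$ be the union of the sets $S$ occurring in $E(h)$.

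By (a), the guess at the end of any joint extension of $h$ occurs in $E(h)$. Hence all transitions taken after $h$ exhibit only observations in $T$.

Now let $h'$ be any joint extension of $h$. It can be extended to perform any chosen switch in $E(h)$, because $E(h')=E(h)$. It can also be extended to exhibit any chosen $o\in T$. To do so, take an extension performing a switch whose set contains $o$, stop at the main position just before that switch, and apply (c).

By repeating these extensions and (b) in turn, we obtain an infinite play. After $h$, it performs exactly the switches in $E(h)$, each infinitely often. Its transitions form an infinite $\beta$-path $\pi$ from $s_0$ with $\mathrm{Inf}(\pi)=T$.

Let $p$ be the highest priority in $E(h)$. The highest recurring priority of the play is $p+2$, so $p$ is even because $\tau$ is winning. The switches follow $\sigma$, so Pathfinder wins the corresponding play of the scheme game. Since $p$ is even, he can only do so by $T\in\mathcal F$. ∎

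## B Proofs of Lower Bounds

### B.1 Proof of Theorem 11

Consider the LTS with states $s_1,s_2,z_1,z_2$ and the following transitions, for all $i\le k$ and $j\in\{1,2\}$:

- $s_1\xrightarrow{b}s_2$ and $s_2\xrightarrow{b}s_1$;
- a self-loop $s_1\xrightarrow{a_i}s_1$, and a transition $s_j\xrightarrow{a_i}z_j$;
- self-loops on $z_j$ labelled $a_i$, $b$ and $f_j$.

No transition disables an action. So inequality of actions is a concurrency relation, and it remains one if self-loops on $s_1$ are deleted.

The path from $s_1$ that repeats $a_1\cdots a_k\,b\,b$ within $\{s_1,s_2\}$ is violating. It is complete for all four criteria. Indeed, every $a_i$ recurs, and neither $f_j$ is ever enabled. For WHFA, note that $f_j$ cannot be reached from $s_{3-j}$ by non-blocking actions.

Now delete one self-loop $s_1\xrightarrow{a_i}s_1$. No state is locked, so complete paths are infinite. A violating path that enters $z_j$ has $f_j$ enabled forever without taking it. One that stays in $\{s_1,s_2\}$ has $a_i$ enabled forever without taking it. Neither is complete for any of the four criteria.

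Take the dual of a correct graph. It holds in $s_1$ in the original LTS, and by (G1) Verifier has a positional winning strategy. At $s_1$, this strategy selects at most one transition for each diamond. With fewer than $k$ diamonds, some self-loop on $s_1$ is never selected. Deleting it leaves her strategy available and gives Refuter no new moves. The dual graph then still holds in $s_1$, a contradiction. ∎

### B.2 Proof of Theorem 12

The upper bound is Theorem 10 with $\beta=\mathit{Act}$ and $\phi_{end}=\mathit{ff}$.

For the lower bound, let $G$ define $\mathcal F$ with $m$ modalities. We may assume that no modality has an empty set of actions, since such modalities are constants. Call a state *barren* if it admits no $\mathcal F$-path. We first remove the boxes from $G$. Then we read off a scheme from Verifier's strategies on cycles, and finally we show that the scheme is sound.

**Lemma 19.** *There is a graph $G'$ without boxes, obtained from $G$ by replacing some modalities with constants, that has the following properties on every finite LTS. Here $U$ is the set of arguments of the diamonds of $G'$.*

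1. *The root of $G'$ holds in every state that is not barren.*
2. *Neither the root of $G'$ nor any vertex in $U$ holds in a barren state.*

*Proof.* Call a barren state of a finite deadlock-free LTS a *sample*. Samples exist: take a cycle whose set of actions is outside $\mathcal F$. For each vertex of $G$, choose a sample where it holds, if there is one, and a sample where it fails, if there is one. Let $D$ be the disjoint union of the parts reachable from the chosen samples. Then $D$ is finite, non-empty and deadlock-free, and all its states are barren.

For a finite LTS $M$, form $M^+$ from the disjoint union of $M$ and $D$, by adding a transition with every label from every state of $M$ to every state of $D$. This LTS is finite and deadlock-free. A state of $M$ is barren in $M^+$ exactly when it is barren in $M$.

We obtain $G'$ as follows, where truth refers to $G$.

- A diamond becomes $\mathit{tt}$ if its argument holds somewhere in $D$. Otherwise it is kept.
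- A box becomes $\mathit{tt}$ if its argument holds everywhere in $D$. Otherwise it becomes $\mathit{ff}$.

For property 1, let $s$ be a state of $M$ that is not barren. Verifier has a winning strategy for $G$ from $s$ in $M^+$, and she uses it for $G'$ in $M$. At a diamond that was kept, the strategy does not enter $D$, since the argument fails there. If the play reaches a box, Refuter could move to any state of $D$ in the original game. So the argument holds throughout $D$, and the box has become $\mathit{tt}$. Hence she wins.

For property 2, suppose that a vertex $u$ of $G'$ holds in a barren state $s$ of $M$. Restrict $M$ to the states reachable from $s$. All states of $M^+$ are then samples.

We claim that $u$, as a vertex of $G$, holds in $s$ in $M^+$. Verifier follows her strategy for $G'$ until a replaced modality is reached. That modality must have been replaced by $\mathit{tt}$. If it is a diamond, she wins by moving into $D$. If it is a box, its argument holds throughout $D$, and therefore in all samples, so she wins as well. This proves the claim.

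Thus $u$ holds in a sample. It is not the root, because $G$ defines $\mathcal F$. By the choice of $D$ it holds somewhere in $D$, so it is not in $U$. ∎

From now on, all evaluation games use $G'$. Note that $|U|\le m$.

For $S\in\mathcal F$, let $L_S$ be a cycle of length $|S|$ in which each action of $S$ occurs once, with a distinguished state $0$. By (G1), fix a positional strategy $\tau_S$ that wins from all of Verifier's winning positions on $L_S$. Let $H_S$ be the set of vertices in $U$ that hold in $0$.

A *lap* is a finite play that follows $\tau_S$ from a winning position $(0,u)$ and ends immediately after its $|S|$th transition. Its last position is $(0,v')$ for some $v'\in H_S$. We put an edge $(v,p,v')$ in $\Gamma_S$ if some lap leads from $(0,v)$ to $(0,v')$ and has highest priority $p$, not counting its last position.

**Lemma 20.** *The graphs $\Gamma_S$ form a scheme.*

*Proof.* Let $u$ be the root or a member of $H_S$. Then $u$ holds in $0$; for the root, this is Lemma 19(1). Suppose that no lap starts at $(0,u)$. Then $\tau_S$ also wins on the finite path obtained by cutting $L_S$ open at $0$. The first state of that path is barren, which contradicts Lemma 19(2). So $H_S$ is non-empty, and each of its members has an outgoing edge.

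Repeating the laps along a cycle of $\Gamma_S$ gives an infinite play that follows $\tau_S$. The highest priority on the cycle is therefore even. ∎

**Lemma 21.** *This scheme is sound.*

*Proof.* Suppose that Pathfinder cannot win from some index $v_0$. By (G2), Selector has a finite-memory winning strategy from $v_0$.

A *configuration* $c$ is a pair of an index and a memory state that is reachable under this strategy at the start of a round. It determines Selector's choice $S_c$. For each edge $e$ with which Pathfinder can respond, it also determines the next configuration $c\cdot e$. Let $c_0$ be the initial configuration.

We construct a finite LTS from one copy of $L_{S_c}$ for each configuration $c$. Write $0_c$ for the distinguished state of that copy. The transition returning to $0_c$ is replaced by transitions with the same label to all the states $0_{c\cdot e}$.

An infinite path from $0_{c_0}$ traverses copies according to a play of Selector's strategy. Its recurring actions form the union of the sets she picks infinitely often. This union is outside $\mathcal F$, since she wins. So $0_{c_0}$ is barren.

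Nevertheless, Verifier wins from $(0_{c_0},v_0)$. In the copy for $c$, she follows $\tau_{S_c}$. When she is about to take the last transition of a lap, the edge $e=(v,p,v')$ belonging to that lap is already determined, and she moves to $0_{c\cdot e}$. The index of $c\cdot e$ is $v'$, so $v'\in H_{S_{c\cdot e}}$ and she can continue in the same way.

A play with finitely many completed laps eventually follows some $\tau_S$ from a winning position, so she wins it. A play with infinitely many laps determines a play of Selector's strategy with the same highest recurring priority. That priority is even, since Selector wins.

Hence $v_0\in U$ holds in a barren state, contradicting Lemma 19(2). ∎

The scheme has at most $m$ indices and uses only priorities of $G$. This proves Theorem 12. ∎

### B.3 Proof of Corollary 16

Let $\mathcal F$ consist of the non-empty subsets of $\{1,\dots,n\}$ with at most $t$ elements. Distinct $t$-element sets cannot belong to the same union-closed subfamily of $\mathcal F$. By Proposition 13, $\gamma(\mathcal F)\ge\binom nt$.

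Given a finite deadlock-free LTS $M$ over $\{1,\dots,n\}$, construct $M'$ with states $(s,i)$, for $s$ in $M$ and $1\le i\le n$, and one further state $z$. Its transitions are:

- $(s,i)\xrightarrow{c}(s',j)$ whenever $s\xrightarrow{j}s'$ in $M$;
- $(s,i)\xrightarrow{a_i}z$;
- $z\xrightarrow{f}z$.

The progressing paths from $(s,1)$ that avoid $f$ are the infinite $c$-paths, and they correspond to the infinite paths from $s$ in $M$. Such a path is unfair precisely for those $a_j$ for which $j$ recurs on the corresponding path in $M$. So $(s,1)$ admits a complete violating path exactly when $s$ admits an $\mathcal F$-path.

Let $G$ be the dual of a correct graph with $m$ modalities. We simulate it on $M$ using copies $(u,i)$ of its vertices, with the same priorities. Boolean vertices keep their successors within copy $i$. For a diamond $u=\langle\alpha\rangle w$, the vertex $(u,i)$ is a disjunction containing

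- $\mathit{tt}$, if $a_i\in\alpha$ and $w$ holds in $z$; and
- the vertices $\langle j\rangle(w,j)$ for $1\le j\le n$, if $c\in\alpha$.

The truth of $w$ in $z$ does not depend on $M$. The new modalities have priority 0 and are shared among all $i$. Boxes are treated dually.

The evaluation games correspond move for move, so $(u,i)$ holds in $s$ exactly when $u$ holds in $(s,i)$. Taking copy 1 of the root as the new root, we obtain a graph that defines $\mathcal F$ with at most $nm$ modalities. Theorem 12 gives $nm\ge\binom nt$. ∎

## C Proofs on Width

### C.1 Proof of Proposition 13

We already know that $\gamma(\mathcal F)\le\kappa(\mathcal F)$. For the converse, take a sound scheme, and colour each round of its game with the selected set and priority.

Selector wins when the highest recurring priority is even and the union of the recurring sets is outside $\mathcal F$. By the hypothesis, her winning colour sets are closed under union. By (G3), Pathfinder wins from every index with a strategy whose choice of edge depends only on the current index and the selected set.

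For each $S$, this strategy chooses one outgoing edge at every index of $\Gamma_S$. The chosen edges contain a cycle $C_S$. Let $\mathcal F_v$ consist of those $S$ for which $v$ lies on $C_S$. These families cover $\mathcal F$.

Take a non-empty $\mathcal S\subseteq\mathcal F_v$. Starting at $v$, Selector can make the play go round the cycles $C_S$ for $S\in\mathcal S$ in turn, forever. The highest recurring priority is even, so Pathfinder's win implies $\bigcup\mathcal S\in\mathcal F$. The closure of each $\mathcal F_v$ under union is therefore contained in $\mathcal F$, and $\kappa(\mathcal F)\le|V|$. ∎

### C.2 Proof of Proposition 15

We use the succinct tree coding lemma [8, Lemma 1]. It provides a fixed linear order on binary strings with the following property. In any ordered tree with at most $m$ leaves, the children of each node can be labelled with strings in increasing order, so that the total length along each branch is at most $\ell=\lceil\log_2m\rceil$.

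For $S\in\mathcal F$, form a tree with root $H_S$ and levels $d,d-1,\dots,1$ below it. The nodes at level $i$ are the strongly connected components of the subgraph of $\Gamma_S$ with priorities at most $2i-1$. The parent of a node is the node one level up that contains it. Order siblings so that edges of that subgraph between different siblings lead to smaller ones.

The tree has at most $m$ leaves. Let $r_S(v)$ be the $d$-tuple of strings on the branch containing $v$. The number of possible tuples is at most

$$\sum_{j=0}^{\ell}2^j\binom{j+d-1}{d-1}\le2m\binom{\ell+d}{d}.$$

Write $r|_p$ for the restriction of a tuple to the levels $i$ with $2i-1\ge p$. For every edge $(v,p,v')$ of $\Gamma_S$, we have in the lexicographic order

$$r_S(v)|_p\ge r_S(v')|_p,\quad\text{with strict inequality if $p$ is odd.}\tag{6}$$

Indeed, at the first of these levels where the two branches differ, the edge leads to a smaller sibling. If $p=2i-1$, the branches do differ at level $i$, since otherwise $\Gamma_S$ would have a cycle with highest priority $p$.

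In the new scheme, the indices for $S$ are the pairs $(v,r_S(v))$ with $v\in H_S$. Each edge $(v,p,v')$ of $\Gamma_S$ becomes an edge of priority 0 from $(v,r_S(v))$ to $(v',r_S(v'))$. The total number of indices is within the stated bound.

Pathfinder plays his old winning strategy on the first components. At index $(v,r)$, Selector must pick a set $S$ with $r_S(v)=r$, so the inequalities (6) hold between consecutive indices of the play. Suppose the highest recurring priority $p$ in the underlying old play were odd. Then $r|_p$ would eventually never increase and would decrease infinitely often, which is impossible in a finite set. So that priority is even. As Pathfinder wins the old play, the union of the recurring sets is in $\mathcal F$, and the new scheme is sound. ∎
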